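\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ce}[1]{\lceil #1\rceil}
\newcommand{\bmax}{b_{\max}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ehr}{ehr}

\title{Sharp Ehrhart Inequalities for Polygons of Every Denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamm, Hofscheier and Kasprzyk bounded the lattice point counts of \(2P\) in terms of those of \(P\), for all but finitely many denominator 2 polygons \(P\).
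For polygons with an interior lattice point we extend their inequalities to every denominator \(r\), with no exceptions.
When \(r\geq3\) we find the exact maximum of \(|tP\cap\ZZ^2|\) for every dilation \(t\) and all prescribed numbers of interior and boundary points, and show that one polygon attains it for all \(t\) at once.
We also show that for \(r\geq 3\) the possible point counts cannot be described by finitely many linear inequalities.
\end{abstract}

\maketitle

\section{Introduction}

A convex polygon \(P\subseteq\RR^2\) has \emph{denominator} \(r\) if the vertices of \(rP\) lie in \(\ZZ^2\); the integer \(r\) need not be minimal.
Two polygons are \emph{equivalent} if they differ by an affine automorphism of \(\ZZ^2\).
We write \(i(P)\) and \(b(P)\) for the numbers of interior and boundary lattice points, and \(\Vol(P)\) for twice the area.
The function \(\ehr_P(t)=|tP\cap\ZZ^2|=b(tP)+i(tP)\) is the \emph{Ehrhart quasi-polynomial} of \(P\).

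For lattice polygons the possible Ehrhart polynomials are governed by Scott's inequality \cite{Scott,HS}.
For denominator 2, Hamm, Hofscheier and Kasprzyk \cite[Theorem~1.3]{HHK} settled the case \(i(P)=0\), and proved that
\begin{equation}\label{eq:HHK}
b(2P)\geq\max\{3,2b\},\qquad i(2P)\geq b+2i-1,\qquad b(2P)+i(2P)\leq 2b+6i+7
\end{equation}
when \(i=i(P)\geq1\) and \(b=b(P)\).
Their proof of the last inequality allows an undetermined finite set of exceptions.
For general denominators, Bohnert \cite{Boh} found the largest area for given \(i\).
Bohnert and Springer \cite{BS} proved the sharp bound
\[
b\leq\bmax\coloneqq(r+1)(i+1)+3,
\]
and found the smallest area for given \((i,b)\), as well as the largest when \(r\neq3\).
They also classified polygons with small \(r\) and \(i\) by computer \cite{BSclass}.

Our first result extends \eqref{eq:HHK} to all denominators.
The symbol \([\,\cdot\,]\) around a condition stands for \(1\) if the condition holds and \(0\) otherwise.

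\begin{theorem}\label{thm:main}
Let \(r\geq2\) and let \(P\) be any denominator \(r\) polygon with \(i\geq1\) interior and \(b\) boundary lattice points. Then
\begin{enumerate}[(a)]
\item \(b(rP)\geq\max\{3,2b\}\),
\item \(i(rP)\geq r(i-1)+(r-1)b+1\), and if \(b\geq3\) then \(i(rP)\geq\binom{r+1}{2}i+\binom r2(b-2)\),
\item \(b(rP)+i(rP)\leq rb+\frac12r^2(r+1)(i+1)+[r=2]\).
\end{enumerate}
For every \(i\geq1\), the bound (b) is attained for all \(0\leq b\leq\bmax\), and when \(r\geq3\) the bound (c) is attained for all \(0\leq b\leq\bmax-2\).
\end{theorem}

In particular \eqref{eq:HHK} has no exceptions, and its second inequality improves to \(i(2P)\geq b+3i-2\) when \(b\geq3\).
For \(r\geq3\), part (c) is one value of a bound on the whole Ehrhart function, which is our main result.
For an integer \(t\geq1\) put
\[
s=\ce{t/r},\quad \sigma=\tbinom{s+1}{2},\quad
\beta=\sum_{j=0}^{s-1}(t-jr),\quad
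\alpha=t^2+r\tbinom{t+1}{2}-r\beta,\quad
\gamma=t+\fl{t/r}+1-\beta-2\sigma.
\]
Writing \(x_+=\max\{x,0\}\), define
\[
U(t)=\alpha(i+1)+\beta b+\gamma-[b=0]\tbinom s2-(b-\bmax+2)_+(\beta-\sigma).
\]
Since \(t-jr\geq s-j\) for \(j<s\) we have \(\beta\geq\sigma\).
The last two terms are therefore never positive, and they vanish for \(1\leq b\leq\bmax-2\).

\begin{theorem}\label{thm:all}
Let \(r\geq3\), \(i\geq1\) and \(0\leq b\leq\bmax\).
Every denominator \(r\) polygon \(P\) with \(i\) interior and \(b\) boundary lattice points satisfies
\[
\ehr_P(t)\leq U(t)\qquad\text{for all integers }t\geq1,
\]
and there is such a polygon for which equality holds for all \(t\).
\end{theorem}

Thus the Ehrhart functions with given \((r,i,b)\) have a greatest element in the pointwise order.
The polygons attaining it are among the area maximisers of \cite[Theorem~1.3]{BS}, and letting \(t\to\infty\) recovers the area bound proved there for \(r\geq4\).
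It also gives that bound for \(r=3\), where it was conjectured in \cite[Section~2]{BS} after a computer check for \(i\leq5\).

One would like to complete these bounds to a description of all possible counts by linear inequalities, as in Scott's theorem.
Failing that, one might look for an optimal polyhedron containing them, as proposed for \(r=2\) in \cite{HHK}.
For \(r\geq3\) neither exists.

\begin{proposition}\label{prop:nonlinear}
Let \(r\geq3\) and let \(\mathcal S\) be the set of tuples \((b(P),i(P),b(rP),i(rP))\) of denominator \(r\) polygons with \(i(P)\geq1\).
Then \(\mathcal S\) is not the set of lattice points of a finite union of rational polyhedra, and its closed convex hull is not a polyhedron.
Both statements remain true after deleting finitely many tuples.
\end{proposition}

We do not treat polygons without interior lattice points, and we do not determine which quasi-polynomials occur between our bounds.
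None of the proofs uses a computer.

Section~\ref{sec:thin} proves Theorem~\ref{thm:all} for polygons in the strip \(\RR\times[-1,\frac1r]\), where the maximum is attained.
Section~\ref{sec:rows} collects estimates for the points on parallel lines.
Sections~\ref{sec:two}, \ref{sec:three} and~\ref{sec:four} deal with denominators \(2\), \(3\) and at least \(4\), and Section~\ref{sec:upper} completes the proofs of the upper bounds.
Section~\ref{sec:lower} proves the lower bounds and Proposition~\ref{prop:nonlinear}.
Throughout, \(i=i(P)\), \(b=b(P)\) and \(m=i+1\).
Outside Section~\ref{sec:rows} we assume \(i\geq1\).

\section{Thin Polygons}\label{sec:thin}

In this section \(r\geq3\).

\begin{definition}
A denominator \(r\) polygon is \emph{thin} if it is equivalent to a subset of \(\RR\times[-1,\frac1r]\).
\end{definition}

\begin{proposition}\label{prop:thin}
A thin polygon satisfies \(\ehr_P(t)\leq U(t)\) for all \(t\geq1\).
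For all \(i\geq1\) and \(0\leq b\leq\bmax\) there is a thin polygon with these point counts and with Ehrhart function \(U\).
\end{proposition}

We compare with the triangle \(T=\conv((0,\frac1r),(0,-1),((r+1)m,-1))\) of Lagarias and Ziegler \cite{LZ}.
The line \(y=k\) contains \(m(t-rk)+1\) lattice points of \(tT\), for \(-t\leq k\leq\fl{t/r}\).
Summing gives \(\ehr_T(t)=m(t^2+r\binom{t+1}2+\beta)+t+\fl{t/r}+1\).
Hence, with \(d=\bmax-b\),
\begin{equation}\label{eq:loss}
\ehr_T(t)-U(t)=d\beta-\min\{d,2\}(\beta-\sigma)+[b=0]\tbinom s2 .
\end{equation}

The points lost along the two sides of \(T\) can be counted separately.
Call a convex piecewise linear function \(\lambda\) on \([-1,\frac1r]\) a \emph{profile} if its graph has vertices in \(\frac1r\ZZ^2\), \(\lambda(\frac1r)=0\) and \(0\leq\lambda(0)<1\).
Profiles are non-negative. Put
\[
q(\lambda)=\ce{\lambda(0)}+\ce{\lambda(-1)},\qquad S(\lambda)=\sum_{k=-t}^{\fl{t/r}}\ce{t\lambda(k/t)}.
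\]
Let \(\phi(y)=(1-r(y+1))_+\). The profiles
\[
\lambda^{(1)}=\tfrac1r\phi,\qquad
\lambda^{(2)}=\tfrac1{r+1}\left(\tfrac1r-y\right),\qquad
\lambda^{(3)}=\tfrac1r\min\left\{1,\tfrac1r-y\right\}+\phi
\]
satisfy \(q(\lambda^{(a)})=a\).

\begin{lemma}\label{lem:profile}
If \(\lambda\) is a profile with \(q=q(\lambda)\geq1\), then
\[
S(\lambda)\geq(q-1)\beta+\sigma+[\lambda(0)>0\text{ and }q\geq3]\tbinom s2 .
\]
Equality holds for \(\lambda^{(2)}\), and for \(\lambda^{(1)}+c\phi\) and \(\lambda^{(3)}+c\phi\) with \(c\in\ZZ_{\geq0}\).
\end{lemma}
\begin{proof}
Adding \(\phi\) increases \(q\) by \(1\) and \(S\) by \(\beta\).
We have \(S(\lambda^{(1)})=\sum_{j<s}(s-j)=\sigma\).
In general \(S(\lambda)\) counts the integer pairs \((j,k)\) with \(0\leq j<t\lambda(k/t)\).
For \(\lambda^{(2)}\) and \(\lambda^{(3)}-\phi\) only \(0\leq j<s\) occurs, with \(t+s-(r+1)j\) and \(t+s-rj\) values of \(k\) respectively.
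Hence \(S(\lambda^{(2)})=\beta+\sigma\) and \(S(\lambda^{(3)})=2\beta+s^2=2\beta+\sigma+\binom s2\).
This gives the cases of equality.

It remains to show \(\lambda\geq\lambda^{(a)}+(q-a)\phi\) for the appropriate \(a\).
Note that \(\lambda\) is affine on \([-1,\frac1r-1]\).
If \(\lambda(0)=0\) then \(\lambda(-1)\geq q-1+\frac1r\), and \(a=1\) works.
If \(\lambda(0)>0\), the edge of the graph starting at \(y=\frac1r\) ends at a vertex where \(\lambda\geq\frac1r\).
By convexity \(\lambda\geq\lambda^{(2)}\), which settles \(q=2\).
If \(q\geq3\) that vertex has \(y\geq\frac1r-1\) or \(\lambda\geq\frac2r\), so \(\lambda(y)\geq\frac1r(\frac1r-y)\).
Since also \(\lambda(-1)\geq q-2+\frac1r\), we may take \(a=3\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thin}]
After a translation and a shear, \(P\subseteq\RR\times[-1,\frac1r]\) has interior lattice points \((1,0),\dots,(i,0)\) and top face \([0,\frac\mu r]\times\{\frac1r\}\), where \(\mu\in\ZZ_{\geq0}\).
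Its slice at height \(y\) is
\begin{equation}\label{eq:slice}
\lambda_1(y)\leq x\leq m-(rm-\mu)y-\lambda_2(y),
\end{equation}
where \(\lambda_1\) and \(\lambda_2\) have the properties of profiles on the range of heights of \(P\).

Suppose first that \(P\) meets \(y=-1\). Counting line by line gives
\[
\ehr_T(t)-\ehr_P(t)=\mu\tau+S(\lambda_1)+S(\lambda_2),\qquad \tau=\tbinom{t+1}2-\tbinom{\fl{t/r}+1}2 .
\]
For \(t=1\) this reads \(d=\mu+q(\lambda_1)+q(\lambda_2)\).
The number \(\binom{t+1}2-\beta\) is a sum of \(t-s\) distinct positive integers, and \(t-s\geq\fl{t/r}+s-1\) because \(r\geq3\).
Hence \(\tau\geq\beta+\binom s2\).
If \(b=0\) then both \(\lambda_1(0)\) and \(\lambda_2(0)\) are positive, and as \(d>4\) either \(\mu\geq1\) or one profile has \(q\geq3\).
In every case Lemma~\ref{lem:profile} shows that \(\ehr_T(t)-\ehr_P(t)\) is at least \eqref{eq:loss}.

Suppose now that \(P\) misses \(y=-1\), so that \(b\leq2\).
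The integral lines \(y=k\) meeting \(tP\) have \(-k_0\leq k\leq\fl{t/r}\), where \(\fl{t/r}\leq k_0\leq t-s\).
Exactly \(2-b\) of the functions \(\lambda_1,\lambda_2\) are positive at \(0\), and these are positive for all \(y<\frac1r\).
So the line \(y=k\) contains at most \(m(t-rk)+\mu k+1-(2-b)[k<t/r]\) lattice points of \(tP\).
The terms \(\mu k\) have non-positive sum.
Discard them and extend the sum to \(k\geq s-t\), which adds non-negative terms.
This gives
\[
\ehr_T(t)-\ehr_P(t)\geq(r+1)m\beta+mr^2\tbinom s2+s+(2-b)t .
\]
The right-hand side exceeds \eqref{eq:loss} by at least \((mr^2-3)\binom s2+(t-s)-(1-b)(\beta-t)\).
This is non-negative since \(0\leq\beta-t\leq r\binom s2\).

For equality take \(\mu=0\) in \eqref{eq:slice} and
\[
(\lambda_1,\lambda_2)=
\begin{cases}
(0,0)& b=\bmax,\\
(0,\lambda^{(1)})& b=\bmax-1,\\
(\lambda^{(1)},\lambda^{(1)}+(d-2)\phi)& 2\leq b\leq\bmax-2,\\
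(\lambda^{(2)},\lambda^{(1)}+(d-3)\phi)& b=1,\\
(\lambda^{(2)},\lambda^{(3)}+(d-5)\phi)& b=0.
\end{cases}
\]
In each case \(\lambda_1(-1)+\lambda_2(-1)\leq(r+1)m\), so all slices are non-empty and we obtain a denominator \(r\) polygon.
By Lemma~\ref{lem:profile} its Ehrhart function is \(U\).
\end{proof}

The next lemma lets us ignore the last term of \(U\) for all other polygons.
Its proof follows that of \cite[Theorem~1.1]{BS}.

\begin{lemma}\label{lem:b}
If \(P\) is not thin then \(b\leq\bmax-2\).
\end{lemma}
\begin{proof}
Let \(Q=\conv(P\cap\ZZ^2)\). We may assume \(b>6\), so that \(Q\) is a polygon.
If \(i(Q)\geq1\), Scott's inequality gives \(b\leq b(Q)\leq2i(Q)+7\leq2m+5\leq(r+1)m+1\).
Otherwise \(Q\) has no interior lattice points and more than six boundary points, so it has width one \cite[Proposition~2.1]{BS}.
We may then assume that the lattice points of \(P\) lie on \(y=0\) and \(y=-1\), and that the first line meets the interior of \(P\).
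The second does not, since \(b>4\).
As \(P\) is not thin it reaches height \(\frac2r\).
Its slice at \(y=0\) has length at most \(m\), so its slice at \(y=-1\) has length at most \(m(1+\frac r2)\).
Thus \(b\leq m(1+\frac r2)+3\leq(r+1)m+1\).
\end{proof}

\section{Counting Points on Parallel Lines}\label{sec:rows}

Write \(P=\{(x,y):y_-\leq y\leq y_+,\ -g(y)\leq x\leq h(y)\}\) with \(g\) and \(h\) concave, and let \(f=g+h\).
We call the two boundary paths given by \(g\) and \(h\) the \emph{sides} of \(P\).
Fix \(t\). A \emph{row} is a horizontal line at a height \(y\in\frac1t\ZZ\), and \(c(y)\) is the number of points of \(P\cap\frac1t\ZZ^2\) on it.
Thus \(\ehr_P(t)=\sum_yc(y)\), and a row meeting \(P\) has
\[
c(y)=\fl{tg(y)}+\fl{th(y)}+1\leq tf(y)+1 .
\]
For \(j\in\ZZ\) let \(i_j\) and \(b_j\) count the interior and boundary lattice points of \(P\) at height \(j\), and let \(m_j=i_j+1\).
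We always have
\begin{equation}\label{eq:outer}
c(j)\leq t(i_j+b_j)+t-1 .
\end{equation}
The following lemma extends the pairing of lines used for \(t=2\) in \cite[Section~6]{HHK}.

\begin{lemma}\label{lem:pair}
Let \(j\) be an integer with \(y_-<j<y_+\).
Then \(f(j)\leq m_j\) and \(c(j)\leq tm_j-1+b_j\).
If the rows \(j-u\) and \(j+u\) both meet \(P\), then \(c(j-u)+c(j+u)\leq2tm_j+b_j\).
\end{lemma}
\begin{proof}
We have \(m_j=\ce{g(j)}+\ce{h(j)}\), and \(b_j\) is the number of integers among \(g(j)\) and \(h(j)\).
By concavity \(\fl{th(j-u)}+\fl{th(j+u)}\leq2t\ce{h(j)}\), and also \(\fl{th(j)}\leq t\ce{h(j)}\).
Both inequalities are strict unless \(h(j)\in\ZZ\).
Add the same inequalities for \(g\).
\end{proof}

We say that \(P\) is in \emph{standard position} if \(w=y_+-y_-\) is its smallest width with respect to a non-zero integral linear form, \(0\leq y_-<1\), and \(n<y_+\leq n+1\) for an integer \(n\geq0\).
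Every polygon is equivalent to one in standard position.
The inequality in the next lemma is due to Bohnert \cite[Section~2]{Boh}; compare \cite[Lemma~6.4]{HHK}.
We include a short proof.

\begin{lemma}\label{lem:width}
If \(P\) is in standard position then \(f(y)\geq\min\{y-y_-,y_+-y\}\).
Moreover, if \(n\geq2\) then
\begin{enumerate}
\item \(i_j\geq1\) for \(1<j<n\), so that \(n\leq i-i_1-i_n+2\), and
\item if \(y_-=0\) and \(i_1=0\), then \(f(y)=y\) on \([0,1]\) and \(b_1=2\).
\end{enumerate}
\end{lemma}
\begin{proof}
Let \(\bar y=\frac12(y_-+y_+)\).
Take supporting lines at the ends of the slice at \(\bar y\), with slopes \(dx/dy\) equal to \(\theta_1\) and \(\theta_2\).
They do not cross for \(y_-<y<y_+\), so \(\frac w2|\theta_1-\theta_2|\leq f(\bar y)\).
Let \(k\) be an integer nearest to \(\frac12(\theta_1+\theta_2)\).
The width of \(P\) with respect to \(x-ky\) is at least \(w\), and at most
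\[
f(\bar y)+\tfrac w2(|\theta_1-k|+|\theta_2-k|)\leq f(\bar y)+\max\{\tfrac w2,f(\bar y)\}.
\]
So \(f(\bar y)\geq\frac w2\), and concavity gives the inequality.
For \(1<j<n\) it yields \(m_j\geq f(j)>1\).
In (2) we have \(f(0)\geq0\), \(f(1)\leq1\) and \(f(\bar y)\geq\bar y>1\), which forces \(f(y)=y\) on \([0,1]\).
Finally, a slice of length one with no interior lattice point has integral endpoints.
\end{proof}

\section{Denominator 2}\label{sec:two}

\begin{proposition}\label{prop:two}
Every denominator 2 polygon with \(i\geq1\) satisfies \(\ehr_P(2)\leq2b+6i+7\).
\end{proposition}

We use adjunction on toric surfaces, for which our reference is \cite{CLS}.
For lattice polygons, arguments of this kind appear in \cite{HS} and \cite[Theorem~1.3]{Boh}.
Let \(X\) be a smooth complete toric surface with \(N\) invariant curves and canonical divisor \(K\).
We need Noether's formula \(K^2=12-N\), and the Riemann--Roch formula \(\chi(F)=1+\frac12F\cdot(F-K)\).
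We also need the toric vanishing theorems \cite[Section~9.3]{CLS}: if \(D\) is an invariant nef and big \(\QQ\)-divisor, then \(\fl D\) and \(K+\ce D\) have no higher cohomology.

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Let \(X\) be the minimal resolution of the toric surface given by the normal fan of \(P\).
Let \(D\) be the nef and big invariant \(\QQ\)-divisor on \(X\) with polygon \(P\).
Its coefficients lie in \(\frac12\ZZ\).
All curves below are invariant.
Call a curve \emph{odd} if its coefficient in \(D\) is not an integer, and \emph{even} otherwise.
Let \(O\) be the sum of the odd curves and \(\nu\) their number, and put \(L=\ce D=D+\frac12O\) and \(A=K+L\).
By vanishing,
\[
i=h^0(A)=\chi(A),\qquad i+b=\chi(L-O),\qquad\ehr_P(2)=\chi(2L-O).
\]
Expanding these gives
\[
2b+6i+7-\ehr_P(2)=12+L^2+2L\cdot K+\tfrac12O\cdot(O+K)=A^2+N+\tfrac12O\cdot(O+K).
\]
The divisor \(-K-O\) is the sum of the \(N-\nu\) even curves, and each meets \(O\) at most twice.
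So it suffices to prove that \(J\coloneqq A^2+\nu\) is non-negative.

From now on we only use that \(D\) is nef and half-integral, that \(h^0(A)>0\), and that \(D\cdot E>0\) for every \((-1)\)-curve \(E\).
The last property holds because the resolution is minimal.
If \(C\) is a curve with \(C^2=-a\) and with \(o(C)\) odd neighbours, then
\begin{equation}\label{eq:AC}
A\cdot C=D\cdot C+a-2+\tfrac12o(C)-\tfrac a2[C\text{ is odd}],
\end{equation}
and this is an integer.
For a \((-1)\)-curve \(E\) it follows that \(A\cdot E\geq-[E\text{ is odd}]\).

Suppose \(A\cdot E\leq0\) for some \((-1)\)-curve \(E\).
Contract \(E\) and push \(D\) forward.
Then \(L\) and \(A\) are replaced by their push-forwards, and \(J\) changes by \((A\cdot E)^2-[E\text{ is odd}]\leq0\).
The degree of \(D\) on each neighbour of \(E\) increases by \(D\cdot E>0\), while the degrees and self-intersections of the other curves are unchanged.
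Hence the three properties persist.
After finitely many steps we may assume \(A\cdot E\geq1\) for all \((-1)\)-curves.

Let \(\mathcal T\) be the set of curves \(C\) with \(A\cdot C<0\).
Each is a component of every effective divisor equivalent to \(A\), and has negative self-intersection, so \(a\geq2\).
By \eqref{eq:AC} it is an odd \((-2)\)-curve with two even neighbours and \(A\cdot C=-1\).
Therefore \(A'=A-\frac12\sum_{C\in\mathcal T}C\) is equivalent to an effective \(\QQ\)-divisor and has degree zero on the curves of \(\mathcal T\).

We claim that \(A'\) is nef.
Only the even neighbours \(E\) of curves in \(\mathcal T\) need checking, and for these \(A'\cdot E\geq A\cdot E-\frac12o(E)\).
This is non-negative if \(E^2=-1\), since then \(A\cdot E\geq1\), and also if \(E^2\leq-2\), by \eqref{eq:AC}.
If \(E^2\geq0\) then \(E\) is nef, and \(A'\cdot E\geq0\) by effectivity.
We conclude that \(0\leq A'^2=A^2+\frac12|\mathcal T|\leq J\).
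\end{proof}

\section{Denominator 3}\label{sec:three}

For \(r=3\) a recurrence will reduce Theorem~\ref{thm:all} to the case \(t=2\) and the following three estimates.

\begin{proposition}\label{prop:three}
Let \(P\) be a denominator 3 polygon which is not thin, and let \(V=\Vol(3P)\). Then
\[
\ehr_P(3)\leq18i+18+3b,\qquad V<36i+30+3b,\qquad V-i(2P)\leq29i+26+3b-[b=0].
\]
\end{proposition}

We need a lemma about rounding concave functions.
Put \(v(x)=\fl x+1\) and \(\tilde v(x)=\fl x+\ce x+1\), so that \(\tilde v(x)=2v(x)-[x\in\ZZ]\).

\begin{lemma}\label{lem:round}
Let \(I\) be an interval of integers with marked points, and \(d\) a number, of one of these kinds:
\begin{enumerate}
\item \(I=[k-d,k+d]\) with \(d\in\{0,1,2\}\), and \(k\) is marked;
\item \([2,7]\subseteq I\subseteq[1,8]\) with \(d=2\), and \(3\) and \(6\) are marked.
\end{enumerate}
Let \(H\) be concave on \(I\), non-positive at the marked points, and zero at exactly \(\zeta\) of them.
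Then \(\sum_Iv(H)\leq d+3\zeta\) and \(\sum_I\tilde v(H)\leq2d+2\zeta\).
\end{lemma}
\begin{proof}
In (1) the marked point contributes at most \(\zeta\) to either sum.
Since \(H(k-u)+H(k+u)\leq2H(k)\), each symmetric pair contributes at most \(1+\zeta\) to the first sum and at most \(2\) to the second.

In (2), note that points with \(H<0\) contribute at most zero.
If \(H<0\) on \(I\cap\{1,8\}\), apply (1) to \([2,4]\) and \([5,7]\).
Otherwise, by symmetry, \(1\in I\) and \(H(1)\geq0\), so \(H\) is non-increasing from \(3\) onwards.
If \(H(6)<0\), apply (1) to \([1,5]\).
If \(H(6)=0\) then \(\zeta=2\) and \(H\leq0\) on \(I\), so both sums are at most \(8\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Put \(P\) in standard position and take \(t=3\).
The function \(f\) is affine between consecutive rows.
If \(y_-=0\) then \(f(0)\leq b_0+\frac13\) by \eqref{eq:outer}, and similarly at the top.

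\emph{The case \(n=1\).}
As \(P\) is not thin, the rows \(\frac13,\dots,\frac53\) all meet \(P\).
Lemma~\ref{lem:pair} and \eqref{eq:outer} give \(\ehr_P(3)\leq15m+3+3b\).
Let \(\Sigma=f(\frac12)+f(1)+f(\frac32)\), so that \(\Sigma\leq3f(1)\leq3m\) and \(i(2P)\geq2\Sigma-3\).
Summing the areas between rows gives
\[
V\leq12\Sigma-6f(1)+3b+2\leq10\Sigma+3b+2 .
\]
Hence \(V\leq30m+2+3b\) and \(V-i(2P)\leq24m+5+3b\).
These three bounds suffice because \(m\geq2\).

From now on \(n\geq2\). Put \(e=i_1+i_n\) and \(b'=b_1+\dots+b_n\).

\emph{Step 1: the points of \(3P\).}
Let \(\mathcal K\) be the set of integers \(1\leq k\leq3n+2\) for which the row \(k/3\) meets \(P\).
It contains \([2,3n+1]\).
We partition \(\mathcal K\) into blocks as in Lemma~\ref{lem:round}, or their mirror images, with the multiples of \(3\) marked.
On each block we apply that lemma to \(3h(k/3)\) minus an affine function which equals \(3\ce{h(j)}\) at the marked points \(k=3j\).
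This affine function is taken constant on blocks of the first kind, and it is always integer-valued.
We do the same for \(g\).
Each block then contains at most \(W_0\) lattice points of \(3P\), plus three for each boundary lattice point of \(P\) on its rows.
Here \(W_0=3(2d+1)m_j-1\) for the block \([3j-d,3j+d]\), and
\[
W_0=9(m_1+m_2)-2+[1\in I](5i_1-2i_2+2)+[8\in I](5i_2-2i_1+2)
\]
for a block \(I\) of the second kind.

We claim that the partition can be chosen so that the sum \(W\) of the numbers \(W_0\) satisfies
\[
W\leq17i+16-e .
\]
If \(n=2\), use one block; then \(W\leq14i+18\) and \(e=i\).
If \(n\geq3\), by Lemma~\ref{lem:width}(1) it suffices to achieve \(W\leq9i+8n+6e\), and we know that \(i_2,i_{n-1}\geq1\).
When \(n=3\) and \(\mathcal K=[1,11]\), the blocks \([1,5]\), \(\{6\}\), \([7,11]\) give \(W=15e+3i_2+30\), as required.
Otherwise use \([1,7]\) if \(1\in\mathcal K\), its mirror image if \(3n+2\in\mathcal K\), and blocks with \(d=1\) for the rest.
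This gives \(W\leq9i+8n+5e\), and proves the claim.

By \eqref{eq:outer} and Lemma~\ref{lem:width}(2) we have \(c(0)\leq3b_0+1+i_1\), and similarly at the top.
Therefore \(\ehr_P(3)\leq17i+18+3b\).

\emph{Step 2: the volume.}
For a row \(y=k/3\) meeting \(P\), let \(C_k=\fl{3g(y)}+\ce{3g(y)}+\fl{3h(y)}+\ce{3h(y)}\).
Along an edge of \(3P\), the non-zero fractional parts of the \(x\)-coordinates at integral heights are symmetric about \(\frac12\).
So the sum of \(C_k\) over all rows meeting \(P\) equals the sum of \(6f(k/3)\), and
\[
V=\sum_{k\in\mathcal K}C_k\pm3f(y_-)\pm3f(y_+),
\]
where a sign is positive exactly when the corresponding height is an integer.
Call a side \emph{clean} if it has no lattice point at heights \(1,\dots,n\).
Let \(Z\) be the number of points of \(\frac13\ZZ^2\) on clean sides in the rows of \(\mathcal K\), counted once for each side.
Use the first bound of Lemma~\ref{lem:round} and \(\tilde v(x)=2v(x)-[x\in\ZZ]\) on clean sides, and the second bound on the others.
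This gives \(\sum_{\mathcal K}C_k\leq2W+2b'-Z\).

Define \(\xi=34i+30+3b-V\). We have shown that
\[
\xi\geq b'-2+\eta_-+\eta_++Z_0,
\]
where \(Z_0\) is the part of \(Z\) at heights strictly between \(y_-\) and \(y_+\),
\[
\eta_-=\begin{cases}2i_1+3b_0-3f(0)& y_-=0,\\ 2i_1+3f(y_-)+\#\{\text{clean sides}\}& y_->0,\end{cases}
\]
and \(\eta_+\) is defined symmetrically.
If \(y_-=0\) and \(i_1\geq1\) then \(\eta_-\geq1\).
If \(y_-=0\) and \(i_1=0\), then \(\eta_-\geq0\) and \(b'\geq2\) by Lemma~\ref{lem:width}(2).
There are at least \(2-b'\) clean sides. It follows that
\begin{equation}\label{eq:xi}
\xi\geq0\text{ always},\qquad\xi\geq1\text{ if }b'=1,\qquad\xi+e\geq2+[b=0]\text{ if }b'=0 .
\end{equation}
To see the term \([b=0]\), note that we gain one more if \(P\) has a vertex strictly between the heights \(y_-\) and \(y_+\), or a horizontal edge at a non-integral height.
If \(b=0\) and \(P\) has neither, then \(f\) is affine and at most \(\frac13\), contradicting Lemma~\ref{lem:width}.
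The second inequality of the proposition follows from \(\xi\geq0\).

\emph{Step 3: the interior points of \(2P\).}
For \(y\in\frac12\ZZ\) with \(y_-<y<y_+\), the polygon \(2P\) has at least \(2f(y)-1\) interior lattice points at height \(2y\).
For \(y=1,\frac32,\dots,n\), concavity gives \(4\int_{y-1/4}^{y+1/4}f\leq2f(y)\).
Since \(4\int f=\frac29V\), we obtain
\[
\tfrac29V\leq i(2P)+2n-1+\omega_-+\omega_+,\qquad
\omega_-\coloneqq4\int_{y_-}^{3/4}f-[y_-<\tfrac12]\left(2f(\tfrac12)-1\right),
\]
with \(\omega_+\) defined symmetrically.
We claim that \(\omega_-\leq\frac98+\frac{10}9i_1+\frac23b_0\).
As \(y_+\geq\frac73\), the slopes of \(f\) below height \(1\) are at least \(-\frac34m_1\), so there \(f(y)\leq m_1(1+\frac34(1-y))\).
When \(y_-<\frac12\), let \(p\leq\frac{11}8m_1\) and \(\theta\geq-\frac34m_1\) be the value and slope of \(f\) at \(\frac12\).
Then \(\int_{1/3}^{3/4}f\leq\frac5{12}(p+\frac\theta{24})\).
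The claim follows from these cases.
\begin{itemize}
\item If \(y_-=\frac23\) then \(\omega_-\leq\frac5{12}m_1\).
\item If \(y_-=\frac13\) then \(\theta\leq6p\), so \(\omega_-\leq1+\frac p{12}\leq1+\frac{11}{96}m_1\).
\item If \(y_-=0\) and \(i_1=0\) then \(\omega_-=\frac98\) by Lemma~\ref{lem:width}(2).
\item If \(y_-=0\) and \(i_1\geq1\) then \(\omega_-\leq1+\frac23f(0)+\frac p3-\frac\theta{24}\leq\frac{11}9+\frac23b_0+\frac12m_1\).
\end{itemize}
Using \(n\leq i-e+2\) and the definition of \(\xi\), we get
\[
V-i(2P)\leq\tfrac79V+2i+\tfrac{21}4-\tfrac89e+\tfrac23(b-b')=29i+27+3b+\tfrac19\left(\tfrac{57}4-\Xi\right),
\]
where \(\Xi=5i+7\xi+8e+6b'\).
By \eqref{eq:xi} we have \(\Xi\geq17+9[b=0]\).
Thus the integer \(V-i(2P)\) is strictly less than \(29i+27+3b-[b=0]\).
\end{proof}

\section{Denominators at Least 4}\label{sec:four}

\begin{proposition}\label{prop:four}
If \(t\geq r\geq4\) and \(P\) is a denominator \(r\) polygon which is not thin, then \(\ehr_P(t)\leq U(t)\).
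\end{proposition}
\begin{proof}
We first simplify \(U\).
Let \(\rho\) be the remainder of \(t\) modulo \(r\).
Then \(2\alpha=(r+1)t^2-\rho(r-\rho)\), and \(8\rho(r-\rho)\leq(r+\rho)^2\leq t^2\).
Also \(\beta-t\leq\sum_{j\geq1}(t-4j)_+\leq\frac18(t-2)^2\) and \(s\leq\frac14(t+3)\).
For \(t\geq5\) this gives
\[
\tbinom s2-\gamma\leq\beta-t+s^2+\tbinom s2\leq\tfrac1{32}(7t^2-2t+31)\leq\tfrac14t^2,
\]
and for \(t=4\) the left-hand side is zero.
By Lemma~\ref{lem:b} and \(\beta\geq t\), it is enough to prove
\begin{equation}\label{eq:goal}
\frac{\ehr_P(t)-tb}{t^2}\leq\left(\frac r2+\frac7{16}\right)m-\frac14 .
\end{equation}
Put \(P\) in standard position. We will use the inequality \((r-2)^2/r\leq r-3\).

\emph{The case \(n=1\).}
Here \(P\) reaches both heights \(1\pm\frac2r\).
Let \(u\in\frac1t\ZZ\) with \(0<u<1\).
Then \(c(1-u)+c(1+u)\) is at most \(2tm+b_1\) if both rows meet \(P\), and at most \(tm(1+\frac{ru}2)+1\) otherwise.
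The second alternative occurs only if \(P\) misses one of the rows \(0\) and \(2\).
So its terms \(+1\), together with the constants in \eqref{eq:outer} for those two rows, total at most \(2(t-1)\).
Moreover \(\sum_u(\frac{ru}2-1)_+\leq t\int_0^1(\frac{ru}2-1)_+\,du\leq\frac14(r-3)t\). Hence
\[
\ehr_P(t)-tb\leq(2t-1)tm+2t-3+\tfrac14(r-3)t^2m\leq\tfrac14(r+5)t^2m,
\]
which implies \eqref{eq:goal} because \(m\geq2\).

\emph{The case \(n\geq2\).}
Write \(\sum'\) for a sum over \(u\in\frac1t\ZZ\) with \(0<u\leq\frac12\), in which \(u=\frac12\) has weight \(\frac12\).
Then \(\sum'1=\frac{t-1}2\) and \(\frac t8-\frac1{8t}\leq\sum'u\leq\frac t8\).
So \(\kappa\coloneqq\sum'(1-u)\) satisfies
\[
\tfrac t4\leq\kappa\leq\tfrac{3t}8-\tfrac12+\tfrac1{8t}.
\]
Assign each row to the nearest of the heights \(1,\dots,n\), sharing it equally in case of a tie, and let \(B_j\) be the number of points assigned to \(j\).
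Put \(\ell(y)=tf(y)+1\) and \(a_j=\min\{tm_j,\ell(j)\}\), so that \(a_j\leq\ell(j)\leq a_j+1\).
By Lemma~\ref{lem:pair} and concavity, \(c(j)\leq a_j+b_j\), and \(c(j-u)+c(j+u)\leq2a_j+b_j\) when both rows meet \(P\).
So if all rows within distance \(\frac12\) of \(j\) meet \(P\), they contribute at most \(ta_j+\frac{t+1}2b_j\) to \(B_j\).
This applies to \(1<j<n\), and therefore
\begin{equation}\label{eq:blocks}
\ehr_P(t)-tb\leq t\sum_{j=1}^na_j+X_-+X_+,\qquad X_-\coloneqq B_1-ta_1-t(b_0+b_1),
\end{equation}
with \(X_+\) defined symmetrically.
Call the lower end \emph{steep} if \(y_->\frac12\) or \(\ell(2)>2\ell(1)\), and \emph{gentle} otherwise.
Use the same terms for the upper end.

We claim that a steep end satisfies
\begin{equation}\label{eq:steep}
X_-\leq\tfrac18((r-3)t+1)a_1+\tfrac{t-3}2\leq\left(\tfrac5{24}+\tfrac{r-4}8\right)t^2m_1 .
\end{equation}
The second inequality follows from \(a_1\leq tm_1\) and \(\frac18(5t-12)\leq\frac1{12}t^2\).
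For the first, suppose that \(y_->\frac12\).
Since \(y_-\leq1-\frac1r\), we have \(c(1+u)\leq a_1(1+ru)+1\).
We use this when the row \(1-u\) misses \(P\), which does not happen for \(u=\frac1t\).
This gives \(X_-\leq a_1\sum'(ru-1)_++\frac{t-3}2\).
Compare the sum with an integral, by the midpoint rule for odd \(t\) and the trapezium rule for even \(t\).
The integrand is convex with a single change of slope, by \(r\), so
\[
{\sum}'(ru-1)_+\leq\frac{(r-2)^2t}{8r}+\frac r{8t}\leq\frac{(r-3)t+1}8,
\]
as required.
Suppose instead that \(y_-\leq\frac12\).
Rows below height \(1\) which meet \(P\) satisfy
\begin{equation}\label{eq:tail}
c(y)\leq\ell(y)\leq\ell(1)+(1-y)(\ell(1)-\ell(2)).
\end{equation}
If \(\ell(2)>2\ell(1)\) this gives \(c(y)\leq y\ell(1)\), so \(X_-\leq\frac t8(a_1+1)\) and \eqref{eq:steep} holds again.

For a gentle end the right-hand side of \eqref{eq:tail} is non-negative on \([0,1]\), so it bounds \(c(y)\) there whether or not the row meets \(P\).
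By \eqref{eq:outer} and Lemma~\ref{lem:width}(2), \(c(0)\leq tb_0+(t-1)(i_1+\frac12b_1)\). Hence
\begin{equation}\label{eq:gentle}
X_-\leq\tfrac{t-1}2\ell(1)+\kappa(\ell(1)-\ell(2))+(t-1)i_1 .
\end{equation}

If \(n=2\) and both ends are gentle, the terms in \(\kappa\) cancel, and
\[
X_-+X_+\leq\tfrac12(t^2+t-2)i+t^2-1\leq\left(\tfrac9{16}i+1\right)t^2.
\]
Then the left-hand side of \eqref{eq:goal} is at most \(\frac{25}{16}i+3\), which suffices.

In the other cases substitute \(\ell(1)\leq tm_1+1\) and \(\ell(2)\geq a_2\) into \eqref{eq:gentle}, and likewise at the upper end.
Since \(2\kappa<t\), the resulting bound \eqref{eq:blocks} is increasing in each \(a_j\), so we may replace \(a_j\) by \(tm_j\).
A gentle end then contributes
\[
\left(\tbinom t2+\kappa t+t-1\right)i_1-\kappa ti_2+\tfrac{t^2-1}2+\kappa\leq\left(\tfrac78i_1-\tfrac14i_2+\tfrac{13}{24}\right)t^2 .
\]
The terms involving \(r-4\) in \eqref{eq:steep} total at most \(\frac{r-4}8(i+2)t^2\), so they are absorbed by the term \(\frac{r-4}2m\) on the right of \eqref{eq:goal}.
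It remains to check that
\[
n+x_-+x_+\leq\tfrac{23}{16}i+\tfrac{35}{16},
\]
where \(x_-=\frac5{24}(i_1+1)\) for a steep end, \(x_-=\frac78i_1-\frac14i_2+\frac{13}{24}\) for a gentle end, and \(x_+\) is defined symmetrically.
If \(n=2\) then some end is steep, and the left-hand side is at most \(\frac78i+\frac{11}4\).
If \(n\geq3\) then \(i_2\geq1\), so \(x_-\leq i_1+\frac7{24}\), and similarly for \(x_+\).
By Lemma~\ref{lem:width}(1) the left-hand side is then at most \(i+\frac{31}{12}\).
Both bounds suffice for \(i\geq1\).
\end{proof}

\section{Proof of the Upper Bounds}\label{sec:upper}

For \(1\leq t\leq r\) we have \(s=1\), \(\beta=t\), \(\alpha=t^2+r\binom t2\) and \(\gamma=-[t<r]\).

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The case \(r=2\) is Proposition~\ref{prop:two}.
For \(r\geq3\) we have \(U(r)\leq rb+\frac12r^2(r+1)m\), with equality when \(b\leq\bmax-2\).
The bound and its sharpness follow from Propositions~\ref{prop:thin}, \ref{prop:three} and~\ref{prop:four}.
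\end{proof}

Dilations smaller than \(r\) are handled by passing to a smaller denominator.

\begin{proposition}\label{prop:small}
If \(2\leq t<r\), every denominator \(r\) polygon with \(i\geq1\) satisfies \(\ehr_P(t)\leq\alpha m+tb-1\).
\end{proposition}
\begin{proof}
Let \(P'=\conv(P\cap\frac1t\ZZ^2)\).
It has denominator \(t\), it has the same \(i+b\) lattice points as \(P\), and \(\ehr_{P'}(t)=\ehr_P(t)\).
Put \(\alpha'=\frac12t^2(t+1)\), so that \(t\leq\alpha'\leq\alpha-\binom t2\).

Suppose that \(P'\) is a polygon with \(i'\geq1\) interior lattice points.
Then \(i'\leq i\), and Theorem~\ref{thm:main}(c) gives
\[
\ehr_P(t)\leq\alpha'(i'+1)+t(b+i-i')+1\leq\alpha'm+tb+1\leq\alpha m+tb-1 .
\]

Suppose next that, up to equivalence, \(P'\subseteq\RR\times[0,1]\).
This includes the case \(\dim P'\leq1\).
We use the notation of Section~\ref{sec:rows} for \(P\), and may assume that \(i_0\geq1\) and that the slice at \(y=0\) lies in \([0,m_0]\).
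For \(y\geq0\), the polygon \(P\) lies between the lines joining a lowest vertex to \((0,0)\) and to \((m_0,0)\).
We claim that
\[
c(k/t)\leq m_0(t+rk)-1+b_0\qquad(0\leq k<t).
\]
If \(y_-=-\frac1r\), the two lines meet each row in points of \(\frac1t\ZZ^2\).
Such a point lies in \(P\) only if the corresponding point \((0,0)\) or \((m_0,0)\) does, and the claim follows.
If \(y_-\leq-\frac2r\), it follows from Lemma~\ref{lem:pair} for \(k=0\), and from \(c(k/t)\leq m_0(t+\frac12rk)+1\) for \(k\geq1\).
Summing, and using \eqref{eq:outer} for the row \(y=1\), gives \(\ehr_P(t)\leq\alpha m_0+ti_1+tb-1\leq\alpha m+tb-1\).

In the remaining case \(P'\) is a polygon without interior lattice points and lies in no such strip.
Put \(P'\) in standard position and use the notation of Section~\ref{sec:rows} for \(P'\).
By Lemma~\ref{lem:width}, \(n\in\{1,2\}\).
Fix \(1\leq j\leq n\) and \(1\leq k<t\).
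The rows \(j\pm\frac kt\) together contain at most \(2t+b_j\) points if both meet \(P'\), as they do for \(k=1\).
Otherwise they contain at most \(t(k+1)+1\), by concavity.
So the rows with \(|y-j|<1\) contain at most \(\alpha'+t-3+tb_j\) points.
If \(n=2\), the \(t-1\) rows between heights \(1\) and \(2\) are counted twice, and each contains a point by Lemma~\ref{lem:width}.
Adding the two outer rows gives, for either value of \(n\),
\[
\ehr_P(t)\leq2\alpha'+3t-7+t(i+b).
\]
This falls short of \(\alpha m+tb-1\) by at least \((t-2)(t-3)+(\alpha-t)(i-1)\geq0\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Proposition~\ref{prop:thin} there is a polygon \(M\) with the given point counts and \(\ehr_M=U\), and we may assume that \(P\) is not thin.
Then \(b\leq\bmax-2\).
For \(t=1\) both sides equal \(i+b\), and Proposition~\ref{prop:small} covers \(2\leq t<r\).
If \(r\geq4\), Proposition~\ref{prop:four} covers the rest.

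Let \(r=3\), and regard Ehrhart functions as quasi-polynomials on \(\ZZ\). Then
\begin{equation}\label{eq:rec}
\ehr_P(t+3)-2\ehr_P(t)+\ehr_P(t-3)=\Vol(3P),
\end{equation}
and Ehrhart--Macdonald reciprocity says that \(\ehr_P(-t)=i(tP)\) for \(t\geq1\).
The formula for \(U\) and its leading coefficient give
\[
U(3)=18i+18+3b,\quad U(4)=31i+26+5b-[b=0],\quad\Vol(3M)=36i+31+3b-[b=0].
\]
Let \(\Delta=\ehr_M-\ehr_P\).
Then \(\Delta(-1)=\Delta(0)=\Delta(1)=0\) and \(\Delta(2)\geq0\).
By \eqref{eq:rec} we have \(\ehr_P(4)=2(i+b)+\Vol(3P)-i(2P)\).
So Proposition~\ref{prop:three} gives \(\Delta(3)\geq0\), \(\Delta(4)\geq0\) and \(\Vol(3P)<\Vol(3M)\).
By \eqref{eq:rec} again, \(\Delta\) is convex on each residue class modulo \(3\).
Hence \(\Delta(t)\geq0\) for all \(t\geq1\).
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Part (b) of Theorem~\ref{thm:main} is the case \(t=r\) of the next result.
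The polygons attaining it are area minimisers from \cite[Theorem~1.2]{BS}.

\begin{proposition}
Let \(P\) have denominator \(r\geq2\) and let \(t\geq2\). Then
\[
i(tP)\geq t(i-1)+(t-1)b+1,\qquad\text{and}\qquad i(tP)\geq\tbinom{t+1}2i+\tbinom t2(b-2)\quad\text{if }b\geq3 .
\]
For \(t\leq r\) and every \(i\geq1\), the first bound is attained when \(b\leq2\) and the second when \(3\leq b\leq\bmax\).
\end{proposition}
\begin{proof}
The sum of an interior lattice point of \(P\) and any \(t-1\) lattice points of \(P\) is interior to \(tP\).
Since \(|Y+Y'|\geq|Y|+|Y'|-1\) for non-empty finite subsets of \(\ZZ^2\), there are at least \(i+(t-1)(i+b-1)\) such sums.
This is the first bound.

If \(b\geq3\) then \(Q=\conv(P\cap\ZZ^2)\) is a polygon.
Suppose that \(k\) of the interior lattice points of \(P\) lie on its boundary.
By Pick's theorem \(i(tQ)=(i-k-1)t^2+(b+k)\binom t2+1\).
If \(k=0\) this exceeds the second bound by \(i\binom t2-(t-1)\geq0\).
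If \(k\geq1\), at least \(k+1\) primitive boundary segments of \(Q\) have an endpoint interior to \(P\).
So at least \(k+(k+1)(t-1)\) boundary points of \(tQ\) are interior to \(tP\), and
\[
i(tP)\geq(i-k)t^2+k\tbinom{t+1}2+(b-2)\tbinom t2 .
\]
This implies the second bound.

For \(b=0,1,2\) and \(3\leq b\leq\bmax\) respectively, consider
\begin{gather*}
\conv\left((1,\tfrac1r),(1-\tfrac1r,-\tfrac1r),(i+\tfrac1r,0)\right),\qquad
\conv\left((1,\tfrac1r),(1-\tfrac1r,-\tfrac1r),(m,0)\right),\\
\conv\left((0,\tfrac1r),(0,-\tfrac1r),(m,0)\right),\qquad
\conv\left((0,\tfrac1r),(0,-1),(b-3,-1),(m,0)\right).
\end{gather*}
Let \(t\leq r\).
For the first three polygons all interior lattice points of \(tP\) lie on \(y=0\), and they number \(t(i-1)+1\), \(ti\) and \(tm-1\).
For the last, \(k=i\) and \(tP\) has no interior lattice points above \(y=0\), so the count above is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Proposition~\ref{prop:nonlinear}]
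Clearly \(b(rP)\geq3\).
If \(b\geq1\), the boundary lattice points of \(P\) cut the boundary into \(b\) arcs.
After dilation by \(r\), a straight arc consists of \(r\) primitive segments, and an arc with a vertex in its relative interior consists of at least two.
This proves (a).
It also shows that \(b(rP)\geq rb-(r-2)N\), where \(N\) is the number of vertices of \(P\).
By Andrews' theorem \cite{And}, \(N=O(\Vol(rP)^{1/3})\).
By part (c), the bound \(b\leq\bmax\) and Pick's theorem, \(\Vol(rP)=O_r(i)\).
So there is a constant \(C_r\) with
\begin{equation}\label{eq:cube}
b(rP)\geq rb-C_r\,i^{1/3}.
\end{equation}

Now let \(r\geq3\) and \(q\geq3\).
The vectors \(u_j=(1,rj)\) and \(v_j=(r-1,r((r-1)j+1))\) are primitive, \(u_j+v_j\in r\ZZ^2\), and the slopes of \(u_1,v_1,\dots,u_q,v_q\) strictly increase.
Starting at the origin, follow these vectors and then their negatives in the same order.
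This traces a convex lattice polygon \(rP\) with \(b(rP)=4q\) and \(b(P)=2q\).
The boundary lattice points of \(P\) are the vertices of a convex \(2q\)-gon, so \(i(P)\geq1\).
Hence \(b(P)\) is unbounded on the intersection of \(\mathcal S\) with the hyperplane \(\mathcal H\) given by \(b(rP)=2b(P)\).

Let \(\mathcal S'\) be \(\mathcal S\) with finitely many tuples deleted, and let \(\mathcal C\) be its closed convex hull.
By \eqref{eq:cube}, the form \(b(rP)-rb(P)+\varepsilon i(P)\) is bounded below on \(\mathcal C\) for every \(\varepsilon>0\).
So the direction \((z_1,z_2,z_3,z_4)\) of any ray in \(\mathcal C\) satisfies \(z_3\geq rz_1\).
If \(\mathcal C\) were a polyhedron, then \(\mathcal C\cap\mathcal H\) would contain a ray with \(z_3=2z_1>0\), which is a contradiction.
If \(\mathcal S'\) were the set of lattice points of a finite union of rational polyhedra, then one of these would contain such a ray, starting at a lattice point and with an integral direction.
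That ray would lie in \(\mathcal C\), giving the same contradiction.
\end{proof}

\end{document}
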